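\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\def\bR{\mathbb{R}}
\def\bL{\mathbb{L}}
\def\bP{\mathbb{P}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cR{\mathcal{R}}

\begin{document}

\title[SPDEs with partially BMO coefficients]
{Stochastic parabolic equations with partially BMO coefficients:
$L_p$ solvability and a sharp condition on the gradient noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60H15, 35R05, 35K20}
\keywords{$L_p$ estimates, gradient noise, partially BMO coefficients,
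Neumann problem, composite media}

\begin{abstract}
We establish $W^1_p$ solvability, for every $p\ge2$, of divergence form
stochastic parabolic equations with gradient noise, in the whole space and in
a half space with the Neumann condition. The leading coefficients may be
merely measurable in one spatial direction $x_1$, provided that the normal
component $\sigma^1$ of the noise is locally almost proportional to $a^{11}$.
This proviso cannot be dropped: a jump of size $J$ in $\sigma^1/a^{11}$
destroys solvability for all $p\ge N/J$. For composite media and for laminates
of bounded variation, we thus obtain a necessary and sufficient condition for
solvability for all $p\ge 2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with $L_p$ estimates for the stochastic partial
differential equation (SPDE)
\begin{equation}\label{full}
\begin{aligned}
du={}&\big(D_i(a^{ij}D_ju+f^i)+b^iD_iu+cu+f^0\big)\,dt\\
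&+(\sigma^{ik}D_iu+\nu^ku+g^k)\,dw^k_t\qquad\text{in }(0,T)\times\cD
\end{aligned}
\end{equation}
with zero initial value. Here $\cD$ is $\bR^d$ or
$\bR^d_+=\{x=(x_1,x'):x_1>0\}$. In the second case we impose the Neumann
(conormal) condition $a^{1j}D_ju+f^1=0$ on $\{x_1=0\}$. The gradient noise
$\sigma^{ik}D_iu\,dw^k_t$ scales like the second-order term, so $a$ and
$\sigma$ are both leading coefficients. We ask which discontinuities of these
coefficients are compatible with an estimate of $Du$ in $L_p$ for all $p\ge2$.

For deterministic equations, measurability of $a$ is not enough, by Meyers'
example \cite{Me}. Krylov \cite{Kr07} showed that it suffices for $a$ to be
measurable in $t$ with small mean oscillation in $x$ (BMO$_x$). One can go
further and give up all regularity in one spatial direction. This was found
for non-divergence equations by Kim and Krylov \cite{KK}, and for divergence
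form equations and systems by Dong and Kim \cite{DK10,DK11a,DK11b}; see also
\cite{D10}. Such \emph{partially BMO} coefficients describe laminates
\cite{CKV} and composite materials, and they may jump across hypersurfaces.

The $L_p$ theory of SPDEs \cite{Kr99} has stayed within narrower classes.
K.-H. Kim \cite{Kim} treated discontinuous coefficients without gradient noise.
Krylov \cite{Kr09a,Kr09b} allowed VMO$_x$ coefficients $a$, with $\sigma$
continuous in $x$. For measurable coefficients one has the $L_2$ theory
\cite{KRo} and, for symmetric $a$, a small gain of integrability in
$(\omega,t)$ \cite{BV}. Dong, Kim, and Zhang \cite{DKZ} solved the
deterministic non-divergence Neumann problem with BMO$_x$ coefficients in
weighted spaces, with a view to SPDEs without gradient noise. The Neumann
problem for SPDEs is also the subject of the recent preprint \cite{KR}. We know
of no result for all $p\ge2$ that allows gradient noise together with jumps of
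the leading coefficients across a hypersurface.

We show that the partially BMO theory extends to \eqref{full} under one new
condition, and that this condition is forced by the equation. At an interface
with unit normal $n$, it says that
\begin{equation}\label{trans}
\frac{\sigma^in_i}{a^{ij}n_in_j}\quad\text{takes the same value on both sides.}
\end{equation}
Theorem \ref{main} gives unique solvability for all $p\ge2$, in unweighted
spaces, under a mean oscillation version of \eqref{trans}. The tangential
components of $\sigma$ may jump freely. Theorem \ref{fail} shows that
solvability is lost for large $p$ as soon as \eqref{trans} fails at a single
point. For example, an arbitrarily small constant noise transversal to the
interface between two different isotropic conductors destroys the $W^1_p$
theory for large $p$. Transversal noise is known to limit regularity at a
Dirichlet boundary \cite{KL,Kr03}. Here the obstruction lies in the interior,
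and there is an exact algebraic condition that removes it.

The proof of Theorem \ref{main} compares $u$ with solutions of equations whose
coefficients do not depend on $x'$. From the deterministic theory
\cite{DK10,D10} we borrow the use of the flux $a^{11}D_1u$ and the idea of
controlling $D_1u$ by tangential derivatives. The flux is more regular than
$D_1u$, and \eqref{trans} lets the normal part of the noise inherit this
regularity. The comparison follows the level set method of Caffarelli and Peral
\cite{CP} and Shen \cite{Sh}, with stopping times in the manner of Burkholder
and Gundy \cite{BG}. The difficulty is that averages over $\Omega$ have no
doubling property. We get around it by stopping a local sup-norm oscillation of
$u$ in continuous time. The maximum principle then supplies all moments of the
comparison function. For Theorem \ref{fail}, we test the solution against a
Cameron--Martin exponential with a self-similar shift. This reduces the
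question to the spectral gap of an Ornstein--Uhlenbeck type operator, which a
jump in \eqref{trans} pushes below the critical value $1/2$.

Section \ref{s2} contains the notation and the main results. Equations with
coefficients independent of $x'$ are studied in Section \ref{s3}. Theorem
\ref{main} is proved in Section \ref{s4}, and Theorem \ref{fail} in Section
\ref{s5}.

\section{Preliminaries and main results}\label{s2}

Let $d\ge1$. Let $(\Omega,\cF,P)$ be a probability space with a filtration
$(\cF_t)$ satisfying the usual conditions, and let $w^1,w^2,\dots$ be
independent $(\cF_t)$-Wiener processes. Repeated indices are summed. The
coefficients are real, defined for all $t>0$, and measurable with respect to
the product of the predictable and Borel $\sigma$-fields. The matrix $a$ need
not be symmetric. We regard $\sigma^i=(\sigma^{ik})_k$, $\nu$, and $g$ as
$\ell_2$-valued, and write $f=(f^1,\dots,f^d)$. We assume that
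$|b|,|c|,|\nu|\le K$ and that, for some $\delta\in(0,1]$ and all $\xi\in\bR^d$,
\begin{equation}\label{par}
a^{ij}\xi_i\xi_j-\tfrac12|\sigma^i\xi_i|^2\ge\delta|\xi|^2,\qquad
|a\xi|\le\delta^{-1}|\xi|,\qquad|\sigma^i\xi_i|\le\delta^{-1}|\xi|.
\end{equation}

Let $\bL_p(T)$ be the space of predictable functions in
$L_p(\Omega\times(0,T)\times\cD)$, with norm $\|\cdot\|_p$, and let
$(\cdot,\cdot)$ be the pairing in $L_2(\cD)$. We write $u\in\cH^1_p(T)$ if
$u,Du\in\bL_p(T)$ and there are $F^0,\dots,F^d,G\in\bL_p(T)$ such that, for
every $\psi\in C_0^\infty(\bR^d)$, almost surely for all $t\le T$,
\begin{equation}\label{weak}
(u(t),\psi)=\int_0^t\big[(F^0,\psi)-(F^i,D_i\psi)\big]\,ds
+\int_0^t(G^k,\psi)\,dw^k_s .
\end{equation}
Such a $u$ solves \eqref{full} if one can take $F^i=a^{ij}D_ju+f^i$,
$F^0=b^iD_iu+cu+f^0$, and $G=\sigma^iD_iu+\nu u+g$. This includes the boundary
condition, since $\psi$ need not vanish on $\partial\cD$. For a nonzero initial
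value $\varphi$, we add $(\varphi,\psi)$ to the right-hand side of
\eqref{weak}. Most of the work concerns the equation without lower-order terms,
\begin{equation}\label{prin}
du=\big(D_i(a^{ij}D_ju+f^i)+f^0\big)\,dt+(\sigma^{ik}D_iu+g^k)\,dw^k_t .
\end{equation}

We call a pair $(\bar a,\bar\sigma)$ satisfying \eqref{par} \emph{layered} if
it does not depend on $x'$ and
\begin{equation}\label{layer}
\bar a^{11}=\alpha(\omega,t)\beta(x_1),\qquad
\bar\sigma^1=\varsigma(\omega,t)\beta(x_1),
\end{equation}
where $\beta$ is nonrandom, $\alpha$ and $\varsigma$ are predictable, and
either $\alpha\equiv1$ or $\beta\equiv1$. Then $\delta\le\alpha,\beta\le1/\delta$.
All other entries are arbitrary measurable functions of $(\omega,t,x_1)$.

\begin{assumption}[$\gamma$]\label{ass}
There is $R_0>0$ with the following property. For all $t_0\ge0$, $x_0\in\cD$,
and $r\in(0,R_0]$, there is a layered pair $(\bar a,\bar\sigma)$ such that
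\[
\int_{t_0}^{t_0+r^2}\int_{B_r(x_0)\cap\cD}
\big(|a-\bar a|+|\sigma-\bar\sigma|\big)\,dx\,dt\le\gamma r^{d+2}
\quad\text{a.s.}
\]
If $\cD=\bR^d$, the pair only needs to be layered in some orthonormal
coordinate system, which may depend on $(t_0,x_0,r)$.
\end{assumption}

The assumption holds if $a$ and $\sigma$ are both BMO$_x$ with small constants,
uniformly in $\omega$: take their averages over the ball and $\beta\equiv1$.
It also holds, with $\gamma=0$, for arbitrary measurable functions of $x_1$
satisfying \eqref{par} for which $\sigma^1/a^{11}$ is constant.

\begin{theorem}\label{main}
Let $p\in[2,\infty)$ and $T\in(0,\infty)$. There is
$\gamma=\gamma(d,\delta,p)>0$ such that, under Assumption \ref{ass}
$(\gamma)$, equation \eqref{full} has a unique solution $u\in\cH^1_p(T)$ for
all $f,f^0,g\in\bL_p(T)$. Moreover,
\[
\|u\|_p+\|Du\|_p\le N\big(\|f\|_p+\|f^0\|_p+\|g\|_p\big),\qquad
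N=N(d,\delta,p,K,R_0,T).
\]
\end{theorem}

The next theorem shows that the common factor $\beta$ in \eqref{layer} is
needed.

\begin{theorem}\label{fail}
Let $a$ and $\sigma$ be nonrandom, independent of $t$, and satisfy
\eqref{par}. Suppose that there are $x_0\in\cD$, a unit vector $n$, and
constant pairs $(a_\pm,\sigma_\pm)$ such that
\[
\lim_{r\to0}r^{-d}\int_{B_r(x_0)\cap\{\pm(x-x_0)\cdot n>0\}}
\big(|a-a_\pm|+|\sigma-\sigma_\pm|\big)\,dx=0
\]
for both signs, and
\[
J:=\bigg|\frac{\sigma_+^in_i}{a_+^{ij}n_in_j}
-\frac{\sigma_-^in_i}{a_-^{ij}n_in_j}\bigg|>0 .
\]
There is $N_0=N_0(\delta)$ such that, for all $T>0$ and
$p\ge\max\{2,N_0/J\}$, there is a nonrandom $f\in L_p((0,T)\times\cD)$ for
which \eqref{prin} with $f^0=0$ and $g=0$ has no solution in $\cH^1_p(T)$.
\end{theorem}

Call $(a,\sigma)$ \emph{regular} if \eqref{prin} is solvable in $\cH^1_p(T)$
for all $p\in[2,\infty)$, all $T$, and all $f,f^0,g\in\bL_p(T)$.

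\begin{corollary}\label{iff}
Let $a$ and $\sigma$ be nonrandom, independent of $t$, and satisfy
\eqref{par}.

(i) Let $\cD=\bR^d$, $d\ge2$, and let $\Gamma$ be a compact $C^1$ hypersurface
without boundary. Suppose that $a$ and $\sigma$ are uniformly continuous in
each component of $\bR^d\setminus\Gamma$. Then $(a,\sigma)$ is regular if and
only if \eqref{trans} holds at every point of $\Gamma$.

(ii) Let $a$ and $\sigma$ be functions of $x_1$ of bounded variation. Then
$(a,\sigma)$ is regular if and only if $\sigma^1/a^{11}$ has no jumps.
\end{corollary}

\begin{remark}
There is a consequence for non-divergence equations. Let $\cD=\bR$, let $a(x)$
have a jump, and let $\sigma\ne0$ be constant. If $u$ solves
$du=(aD^2u+f)\,dt+\sigma^kDu\,dw^k_t$, then $Du$ solves \eqref{prin}. By
Theorem \ref{fail}, this equation is not always solvable with
$Du,D^2u\in\bL_p(T)$ when $p$ is large, in contrast with the case $\sigma=0$
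\cite{KK}. We do not determine the exact exponent at which solvability is lost.
\end{remark}

\section{Equations with coefficients independent of $x'$}\label{s3}

We first recall three facts. They are usually stated in $\bR^d$, and they pass
to $\bR^d_+$ on extending $u,F^0,F^2,\dots,F^d,G$ evenly and $F^1$ oddly in
$x_1$.

(a) If $p\ge2$, $a=I$, and $\sigma=0$, then \eqref{prin} is uniquely solvable
in $\cH^1_p(T)$, and
\begin{equation}\label{est}
\|Du\|_p+T^{-1/2}\|u\|_p\le N\big(\|f\|_p+\|g\|_p+T^{1/2}\|f^0\|_p\big)
\end{equation}
with $N=N(d,p)$. See \cite[Sections 4, 5]{Kr99}; the dependence on $T$ follows
by scaling. Moving $(a-I)Du$ and $\sigma^iD_iu$ into the free terms, we see
that for general coefficients the bound for $\|u\|_p$ in \eqref{est} follows
from the bound for $\|Du\|_p$.

(b) If $p>d+2$, every $u\in\cH^1_p(T)$ has a version in
$L_p(\Omega;C([0,T];C_b(\bar\cD)))$. This follows from
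\cite[Theorem 7.2]{Kr99} and the Sobolev embedding.

(c) Let $\Phi\in C^2(\bR)$ with $\Phi(0)=\Phi'(0)=0$ and $\Phi''$ bounded. If
$v$ is an $L_2$ solution of \eqref{prin} with zero free terms, then It\^o's
formula \cite{Kr13} gives
\begin{equation}\label{ito}
\frac d{dt}E\int_\cD\Phi(v)\,dx=-E\int_\cD\Phi''(v)
\big(a^{ij}D_ivD_jv-\tfrac12|\sigma^iD_iv|^2\big)\,dx .
\end{equation}
Take a convex $\Phi\ge0$ that vanishes exactly on $[-M,M]$. This gives the
maximum principle: if $|v(0)|\le M$, then $|v|\le M$.

\begin{lemma}\label{l2}
Assume only \eqref{par}. Let $r>0$, $T\le8r^2$, and let $\varpi\equiv1$ or
$\varpi(x)=e^{-|x-x_0|/r}$. Let $\varphi$ be $\cF_0$-measurable, and suppose
that the right-hand side below is finite. Then \eqref{prin} with
$u(0)=\varphi$ has a unique solution for which the left-hand side is finite,
and
\begin{multline*}
E\int_0^T\!\!\int_\cD\big(|Du|^2+r^{-2}u^2\big)\varpi\,dx\,dt\\
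\le NE\int_\cD\varphi^2\varpi\,dx
+NE\int_0^T\!\!\int_\cD\big(|f|^2+|g|^2+r^2|f^0|^2\big)\varpi\,dx\,dt,
\end{multline*}
where $N=N(d,\delta)$.
\end{lemma}

\begin{proof}
Since $|D\varpi|\le\varpi/r$, condition \eqref{par} makes the equation coercive
in the spaces $W^1_2\subset L_2$ with weight $\varpi$. The variational theory
\cite{KRo} gives existence and uniqueness. It\^o's formula for
$\int u^2\varpi\,dx$ and Gronwall's inequality give the estimate.
\end{proof}

The exponential weight is integrable, so every $u\in\cH^1_p(T)$ with $p\ge2$
belongs to the weighted class. Hence solutions of \eqref{prin} in $\cH^1_p(T)$
are unique, and solutions with the same data for different $p$ coincide.

The aim of this section is the following smoothing property.

\medskip\noindent
$(S_d)$ \emph{For each even $q\ge4$ there is $N=N(d,\delta,q)$ such that the
following holds on any filtered probability space. Let $(a,\sigma)$ be layered,
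and let $\varphi$ be $\cF_0$-measurable with $|\varphi|\le1$ and
$\|\varphi\|_{L_2(\cD)}\le1$ a.s. Then the solution $v$ of \eqref{prin} with
zero free terms and $v(0)=\varphi$ satisfies}
\[
E\int_1^8\!\int_\cD|Dv|^q\,dx\,dt\le N .
\]

\begin{lemma}\label{one}
Property $(S_1)$ holds.
\end{lemma}

\begin{proof}
By mollification, Lemma \ref{l2}, and Fatou's lemma, we may assume that the
$L_2$ and $L_\infty$ norms of $D\varphi$ are bounded by a nonrandom constant.
Introduce the variable $y=\int_0^x\beta^{-1}\,d\xi$ and set $\rho=1/\beta$, so
that $D=\rho\,\partial_y$. By \eqref{par},
\[
\alpha\rho-\tfrac12|\varsigma|^2
=\rho^2\big(a^{11}-\tfrac12|\sigma^1|^2\big)\ge\delta^3 .
\]
Let $V$ be the $L_2$ solution of
\begin{equation}\label{flux}
dV=\partial_y(\alpha\rho\,\partial_yV)\,dt+\varsigma^k\partial_yV\,dw^k_t,
\qquad V(0)=\partial_y\varphi .
\end{equation}
On the half line we impose $V=0$ at $y=0$. This problem reduces to one on $\bR$
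by extending $V$ and $\varsigma$ oddly and $\rho$ evenly. In particular, $V$ is
bounded by the maximum principle. The function
\[
\tilde v(t)=\varphi+\int_0^t\alpha\,DV\,ds+\int_0^t\varsigma^kV\,dw^k_s
\]
satisfies $\partial_y\tilde v=V$, that is, $\beta D\tilde v=V$. Because of
\eqref{layer} and the boundary value of $V$, it solves the same problem as $v$.
Thus $V=\partial_yv=\beta Dv$.

For even $q\ge2$, put $I_q(t)=E\int V^q\,dy$. Since $V$ is bounded, we can apply
\eqref{ito} to \eqref{flux} and obtain
\[
-I_q'\ge\delta^3q(q-1)\,E\int V^{q-2}|\partial_yV|^2\,dy .
\]
On the other hand, $|v|\le1$, and a classical integration by parts gives
\begin{align*}
\int V^{q+2}\,dy&=-(q+1)\int vV^q\,\partial_yV\,dy\\
&\le(q+1)\Big(\int V^{q+2}\,dy\Big)^{1/2}
\Big(\int V^{q-2}|\partial_yV|^2\,dy\Big)^{1/2}.
\end{align*}
Hence $I_{q+2}\le-NI_q'$. In particular $I_q$ is nonincreasing, and for
$0\le t_1<t_2\le1$,
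\[
\int_{t_2}^8I_{q+2}\,dt\le NI_q(t_2)\le\frac N{t_2-t_1}\int_{t_1}^8I_q\,dt .
\]
Lemma \ref{l2} gives $\int_0^8I_2\,dt\le N$. Induction on $q$ finishes the
proof.
\end{proof}

In higher dimensions the equation cannot be differentiated in $x_1$, since
$a^{1j}$ and $\sigma^j$ are rough for $j\ge2$. We treat the corresponding terms
as free terms in a one-dimensional equation.

\begin{lemma}\label{lift}
Let $d\ge2$. Suppose that for every even $q\ge4$, every $T\le1$, and every
layered pair in one space dimension, equation \eqref{prin} is solvable in
$\cH^1_q(T)$ and \eqref{est} holds with $p=q$ and $N=N(\delta,q)$. Then $(S_d)$
holds.
\end{lemma}

\begin{proof}
Let $P_j$, $j\ge0$, be a Littlewood--Paley decomposition in $x'$. The symbol of
$P_j$ is supported in $\{|\xi'|\le2^{j+1}\}$, and also in
$\{|\xi'|\ge2^{j-1}\}$ if $j\ge1$. The coefficients do not depend on $x'$, so
$v_j=P_jv$ solves the same equation as $v$. Since $|v|\le1$, we have
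$|v_j|\le N$. For $j\ge1$, \eqref{ito} gives
\[
\frac d{dt}E\|v_j\|_{L_2}^2\le-2\delta E\|Dv_j\|_{L_2}^2
\le-2\delta4^{j-1}E\|v_j\|_{L_2}^2 .
\]
Consequently, for all $j\ge0$ and $t\in[1/2,9]$,
\begin{equation}\label{decay}
E\|v_j(t)\|_{L_q}^q\le Ne^{-\delta4^j/4}.
\end{equation}

Fix an interval $I=(t_0,t_0+T)\subset(1/2,9)$ of length $T=c_04^{-j}$, where
$c_0\le1/2$ will be chosen below. Take a function $\zeta(t)$ with
$\zeta(t_0)=0$, $\zeta=1$ on the second half of $I$, $0\le\zeta\le1$, and
$|\zeta'|\le4/T$. Set $z=\zeta v_j$. For almost every $x'$, the function $z$
solves on $I$ the one-dimensional problem
\[
dz=\big(D_1(a^{11}D_1z+f)+h\big)\,dt+(\sigma^{1k}D_1z+g^k)\,dw^k_t,
\qquad z(t_0)=0,
\]
where
\begin{gather*}
f=\sum_{l\ge2}a^{1l}D_lz,\qquad g=\sum_{l\ge2}\sigma^lD_lz,\\
h=h_0+\sum_{i\ge2}a^{i1}D_iD_1z,\qquad
h_0=\zeta'v_j+\sum_{i,l\ge2}a^{il}D_{il}z .
\end{gather*}
Let $\cR(f,g,h)$ denote the $x_1$-derivative of the solution of this
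one-dimensional problem, with $x'$ as a parameter. In the rest of the proof,
norms are taken over $\Omega\times I\times\cD$. By the hypothesis, Lemma
\ref{l2}, and integration in $x'$,
\[
\|\cR(f,g,h)\|_\ell\le N\big(\|f\|_\ell+\|g\|_\ell+T^{1/2}\|h\|_\ell\big),
\qquad\ell=2,q .
\]
Let $\tilde P_j$ be a smooth multiplier in $x'$, at scale $2^j$, whose symbol
equals one on $\{|\xi'|\le2^{j+1}\}$. Then $W=D_1z$ satisfies
\[
W=\cR(f,g,h_0)+\mathcal KW,\qquad
\mathcal KW:=\cR\Big(0,0,\sum_{i\ge2}a^{i1}D_i\tilde P_jW\Big).
\]
The norm of $\mathcal K$ in $\bL_2$ and in $\bL_q$ is at most
$NT^{1/2}2^j=Nc_0^{1/2}$. Fix $c_0=c_0(d,\delta,q)$ so that this is at most
$1/2$. The Neumann series then converges in both spaces, and its sum is $W$,
because $W\in\bL_2$. By Bernstein's inequality in $x'$,
\[
\|Dz\|_q\le N\big(2^j+T^{1/2}4^j+T^{-1/2}\big)\|v_j\|_q\le N2^j\|v_j\|_q .
\]
Cover $(1,8)$ by the second halves of such intervals $I$, with bounded overlap.
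By \eqref{decay}, the norm of $Dv_j$ in $L_q(\Omega\times(1,8)\times\cD)$ is at
most $N2^je^{-\delta4^j/(4q)}$. This is summable in $j$.
\end{proof}

We will use the smoothing property in the following local form.

\begin{corollary}\label{local}
Assume $(S_d)$, and let $q\ge4$ be even and $x_0\in\cD$. Let $(a,\sigma)$ be
layered, and let $\varphi$ be $\cF_0$-measurable with
$|\varphi(x)|\le(1+|x-x_0|)^2$. Let $v$ be the solution of \eqref{prin} with
zero free terms and $v(0)=\varphi$, given by Lemma \ref{l2} with
$\varpi=e^{-|x-x_0|}$. Then
\[
E\int_1^8\!\int_{B_d(x_0)\cap\cD}|Dv|^q\,dx\,dt\le N(d,\delta,q).
\]
\end{corollary}

\begin{proof}
Partition $\cD$ into unit cubes $K_m$, and let $\ell_m$ be the distance from
$x_0$ to $K_m$. Then $v=\sum_mv_m$, where $v_m$ has initial value
$\varphi1_{K_m}$. On $\Omega\times(1,8)\times(B_d(x_0)\cap\cD)$, the $L_{2q}$
norm of $Dv_m$ is at most $N(1+\ell_m)^2$ by $(S_d)$. Its $L_2$ norm is at most
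$N(1+\ell_m)^2e^{-\ell_m/2}$ by Lemma \ref{l2}. By H\"older's inequality, the
$L_q$ norms are summable in $m$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s4}

The main step is the following proposition. We will apply it first in dimension
one and then in dimension $d$.

\begin{proposition}\label{short}
Assume $(S_d)$, and let $p>d+2$. There are positive constants $\gamma$,
$\kappa$, and $N$, depending only on $d,\delta,p$, with the following property.
Under Assumption \ref{ass} $(\gamma)$, if $T\le(R_0/\kappa)^2$, then
\eqref{prin} is uniquely solvable in $\cH^1_p(T)$ for all
$f,f^0,g\in\bL_p(T)$, and \eqref{est} holds.
\end{proposition}

We begin with the a priori estimate. By parabolic scaling we may assume that
$T=1$ and $R_0\ge\kappa$, where $\kappa\ge3$ will be chosen later. Let
$u\in\cH^1_p(1)$ be a solution, continuous as in (b). For $t\le0$, set
$u(t)=0$ and $\cF_t=\cF_0$. Fix $p_0\in(d+2,p)$ and an even $q>p$, and put
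\[
F=|f|+|f^0|+|g|,\qquad H=|Du|+F .
\]
Both functions are extended by zero outside $(0,1]\times\cD$.

Consider the dyadic cylinders $Q=(t_Q,t_Q+r^2]\times K_Q$ in $(0,1]\times\cD$.
Here $r=r_Q\in\{1,1/2,1/4,\dots\}$, $t_Q\in r^2\mathbb Z$, and $K_Q$ is a
dyadic cube with side $r$ and center $x_Q$. For $h\ge0$, define
\begin{gather*}
m_Q(h)=r^{-d-2}\int_{t_Q-7r^2}^{t_Q+r^2}\int_\cD
h\,\Big(1+\frac{|x-x_Q|}r\Big)^{-d-1}dx\,dt,\\
\cM h(\omega,t,x)=\sup_{Q\ni(t,x)}\ \sup_{s\ge0}E[m_Q(h)\,|\,\cF_s],
\end{gather*}
using right-continuous versions of the martingales. On $Q$ we have
$m_Q(h)\le NM_tM_xh$, where $M_t$ and $M_x$ are the Hardy--Littlewood maximal
operators in $t$ and $x$. Doob's inequality for each fixed $(t,x)$, followed by
the Hardy--Littlewood theorem for each fixed $\omega$, gives
\begin{equation}\label{max}
\|\cM h\|_\ell\le N(d,\ell)\|h\|_\ell,\qquad1<\ell<\infty .
\end{equation}

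To each $Q$ we attach a time window lying before $Q$. Put $s_Q=t_Q-r^2$. If
$r=1$, let $J_Q=\{s_Q\}=\{-1\}$. Otherwise let $\hat Q$ be the parent of $Q$,
and set
\[
J_Q=[s_{\hat Q},s_Q]\subset[t_Q-7r^2,\,t_Q-r^2].
\]
Along a decreasing chain of cylinders, each window starts where the previous
one ends. Define
\begin{gather*}
Z_Q(s)=\sup_{x\in\cD}\frac{|u(s,x)-u(s,x_Q)|}{r\,(1+|x-x_Q|/r)^2},\\
Z_Q^*=\max_{s\in J_Q}Z_Q(s),\qquad Z^*(\omega,t,x)=\sup_{Q\ni(t,x)}Z_Q^* .
\end{gather*}
The process $Z_Q$ is continuous and adapted. By the triangle inequality,
\begin{equation}\label{parent}
Z_Q(s)\le N_1Z_{\hat Q}(s),\qquad N_1=N_1(d)\ge1 .
\end{equation}

\begin{lemma}\label{state}
We have $\|Z^*\|_p\le N\|H\|_p$, and $|Du|\le N_2Z^*$ almost everywhere. Here
$N=N(d,\delta,p)$ and $N_2=N_2(d)$.
\end{lemma}

\begin{proof}
Fix $Q$ and $s\in J_Q$ with $s\ge0$, and write $E_s=E[\,\cdot\,|\cF_s]$. For a
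dyadic cube $K'\subset\cD$ with side $\varrho\le r$, let $\psi_{K'}$ be a smooth
bump of unit mass supported in $K'$, obtained from a fixed one by scaling. Let
$K''$ be a child of $K'$, and set $\psi=\psi_{K'}-\psi_{K''}$. Apply the product
rule to $\ell(t)(u(t),\psi)$, where $\ell(t)=1-(t-s)/\varrho^2$. The stochastic
integral has zero conditional mean, so
\[
(u(s),\psi)=E_s\int_s^{s+\varrho^2}\Big[\varrho^{-2}(u,\psi)
+\ell\,(a^{ij}D_ju+f^i,D_i\psi)-\ell\,(f^0,\psi)\Big]dt .
\]
Since $\int\psi\,dx=0$, the Poincar\'e inequality gives
\[
|(u(s),\psi)|\le N\varrho^{-d-1}E_s\int_s^{s+\varrho^2}\!\!\int_{K'}H\,dx\,dt .
\]
If $K'$ lies in a dyadic cube $K$ with side $r$, then by H\"older's inequality
the right-hand side is at most $Nr(\varrho/r)^{1-(d+2)/p_0}A_K$, where
\[
A_K^{p_0}=r^{-d-2}E_s\int_s^{s+r^2}\!\!\int_KH^{p_0}\,dx\,dt .
\]
The exponent $1-(d+2)/p_0$ is positive and $u(s)$ is continuous. Summing along
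chains of cubes that shrink to points, we see that the oscillation of $u(s)$ on
$\bar K$ is at most $NrA_K$ a.s.

Let $x\in\cD$ and $L=1+|x-x_Q|/r$. The segment from $x_Q$ to $x$ meets at most
$NL$ such cubes, and each of them satisfies
$A_K^{p_0}\le NL^{d+1}E_sm_Q(H^{p_0})$. Since $1+(d+1)/p_0<2$, we obtain
\[
Z_Q(s)^{p_0}\le NE_sm_Q(H^{p_0})\quad\text{a.s.}
\]
Taking rational $s$ and using continuity, we get
$(Z^*)^{p_0}\le N\cM(H^{p_0})$. The first assertion now follows from
\eqref{max} with $\ell=p/p_0$.

For the second assertion, fix $\omega$ such that $u$ is continuous and
$Z^*\in L_p$. For $(t,x)\in Q$ with $r_Q=r$, put
\[
U_r(t,x)=r^{-1}\big(u(s_Q,x+re_i)-u(s_Q,x)\big).
\]
Then $|U_r|\le N(d)Z^*$. The time $s_Q$ depends only on $t$ and $r$, and
$|t-s_Q|\le2r^2$. Hence $U_r\to D_iu$ in the sense of distributions as
$r\to0$, and the bound passes to the limit.
\end{proof}

Let $\bP$ be the product of $P$ and Lebesgue measure on $(0,1]\times\cD$. Set
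\[
\eta=\big(\gamma\kappa^{d+2}+e^{-\kappa/2}\big)^{1/2-1/p_0},\qquad
\cE=\big(\cM(F^2)\big)^{1/2}+\eta\,\big(\cM(|Du|^{p_0})\big)^{1/p_0}.
\]

\begin{lemma}\label{level}
For all $\mu,\varepsilon>0$ and $\Lambda\ge N_2$,
\[
\bP\{|Du|>\Lambda\mu\}\le N\big(\Lambda^{-q}+\varepsilon^2\Lambda^{-2}\big)\,
\bP\{Z^*\ge\mu\}+\bP\{\cE>\varepsilon\mu\},
\]
where $N=N(d,\delta,p)$.
\end{lemma}

\begin{proof}
Let $A_Q$ be the event that $Z_Q^*\ge\mu$ and that $Z_{Q'}^*<\mu$ for all
dyadic $Q'\supsetneq Q$. The sets $A_Q\times Q$ are disjoint. Their union
contains $\{Z^*>\mu\}$ and is contained in $\{Z^*\ge\mu\}$. By Lemma
\ref{state}, it contains $\{|Du|>\Lambda\mu\}$ up to a null set.

Fix $Q$ with $P(A_Q)>0$. Since $u(t)=0$ for $t\le0$, we have $s_Q>0$ and
$r=r_Q<1$. Define the stopping time
\[
\tau=\min\big\{s_Q,\ \inf\{s\in J_Q:s\ge0,\ Z_Q(s)\ge\mu\}\big\}.
\]
The windows of the ancestors of $Q$ end no later than $s_{\hat Q}\le\tau$, so
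$A_Q\in\cF_\tau$. On $A_Q$ there are two possibilities. If $\tau>s_{\hat Q}$,
then $Z_Q(\tau)=\mu$ by continuity. If $\tau=s_{\hat Q}$, then \eqref{parent}
applies and $Z_{\hat Q}(\tau)<\mu$. In both cases
\begin{equation}\label{nojump}
Z_Q(\tau)\le N_1\mu\quad\text{on }A_Q .
\end{equation}
Let $G_Q\in\cF_\tau$ be the part of $A_Q$ on which
\[
E[m_Q(F^2)\,|\,\cF_\tau]^{1/2}
+\eta\,E[m_Q(|Du|^{p_0})\,|\,\cF_\tau]^{1/p_0}\le\varepsilon\mu .
\]
By optional stopping, $\cE>\varepsilon\mu$ almost everywhere on
$(A_Q\setminus G_Q)\times Q$. It remains to consider $G_Q\times Q$, and we may
assume that $P(G_Q)>0$.

Take the pair $(\bar a,\bar\sigma)$ given by Assumption \ref{ass} for
$t_0=(t_Q-7r^2)^+$, center $x_Q$, and radius $\kappa r$. We work under
$P(\,\cdot\,|G_Q)$ with the filtration $(\cF_{\tau+t})$. The processes
$w^k_{\tau+t}-w^k_\tau$ are then independent Wiener processes, and the shifted
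pair is still layered. Let $v$ solve the equation with coefficients
$(\bar a,\bar\sigma)$ and zero free terms on $(\tau,\tau+8r^2)$, with
$v(\tau)=u(\tau)$. We use Lemma \ref{l2} with $\varpi=e^{-|x-x_Q|/r}$. Note
that
\[
(t_Q,t_Q+r^2]\subset(\tau+r^2,\tau+8r^2].
\]
Constants solve the equation for $v$. By \eqref{nojump}, Corollary \ref{local}
applies to $(v-u(\tau,x_Q))/(N_1\mu r)$ after a parabolic dilation and, if
needed, a rotation. It gives
\begin{equation}\label{good}
E\,1_{G_Q}\int_Q|Dv|^q\,dx\,dt\le N\mu^q\,P(G_Q)|Q| .
\end{equation}

The difference $u-v$ vanishes at time $\tau$. Up to time $t_Q+r^2$, it solves
\eqref{prin} with coefficients $(\bar a,\bar\sigma)$ and free terms
$f+(a-\bar a)Du$, $f^0$, and $g+(\sigma^i-\bar\sigma^i)D_iu$. The function
$\Theta=|a-\bar a|+|\sigma-\bar\sigma|$ is bounded by $N(d,\delta)$. Using
Assumption \ref{ass} inside $B_{\kappa r}(x_Q)$ and the decay of $\varpi$
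outside it, we find
\[
\int_\tau^{t_Q+r^2}\!\!\int_\cD\Theta^{2p_0/(p_0-2)}\varpi\,dx\,dt
\le N|Q|\big(\gamma\kappa^{d+2}+e^{-\kappa/2}\big)\quad\text{a.s.}
\]
Lemma \ref{l2} and H\"older's inequality now give
\begin{equation}\label{bad}
\begin{aligned}
E\,1_{G_Q}\int_Q|D(u-v)|^2\,dx\,dt
&\le N|Q|\,E\,1_{G_Q}\big[m_Q(F^2)+\eta^2m_Q(|Du|^{p_0})^{2/p_0}\big]\\
&\le N\varepsilon^2\mu^2\,P(G_Q)|Q| .
\end{aligned}
\end{equation}
In the last step we used the conditional Jensen inequality and the definition
of $G_Q$.

By \eqref{good}, \eqref{bad}, and Chebyshev's inequality, the part of
$G_Q\times Q$ where $|Du|>\Lambda\mu$ has measure at most
$N(\Lambda^{-q}+\varepsilon^2\Lambda^{-2})P(G_Q)|Q|$. Summing over $Q$ proves
the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{short}]
Multiply the inequality of Lemma \ref{level} by $\mu^{p-1}$ and integrate over
$\mu>0$. By Lemma \ref{state} and \eqref{max},
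\begin{align*}
\|Du\|_p^p\le{}&N\big(\Lambda^{p-q}+\varepsilon^2\Lambda^{p-2}\big)
\big(\|Du\|_p^p+\|F\|_p^p\big)\\
&+N(\Lambda/\varepsilon)^p\big(\|F\|_p^p+\eta^p\|Du\|_p^p\big).
\end{align*}
Choose, in this order, $\Lambda$ large, $\varepsilon$ small, $\kappa$ large,
and $\gamma$ small, so that the total coefficient of $\|Du\|_p^p$ on the right
is at most $1/2$. Since $\|Du\|_p<\infty$, we get $\|Du\|_p\le N\|F\|_p$.
Together with (a), this proves \eqref{est}.

For existence, join $(a,\sigma)$ to $(I,0)$ along the two segments
$(a,\theta\sigma)$ and $(\theta a+(1-\theta)I,0)$, $\theta\in[0,1]$. The same
operations preserve \eqref{par} and the class of layered pairs. Thus Assumption
\ref{ass} holds along the path with the same $\gamma$ and $R_0$, and so does
\eqref{est}. The method of continuity and (a) finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Step 1: Property $(S_d)$. By Lemma \ref{one}, Proposition \ref{short} holds in
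dimension one. A layered pair satisfies Assumption \ref{ass} with $\gamma=0$
and every $R_0$. Hence the hypothesis of Lemma \ref{lift} is satisfied, and
$(S_d)$ holds for all $d$.

Step 2: Short time, without lower-order terms. For $p>d+2$, apply Proposition
\ref{short}. For $2\le p\le d+2$, take $\gamma$ and $\kappa$ corresponding to
the exponent $d+3$. The solution operators for the exponents $2$ and $d+3$
agree on common data. By interpolation and density, solvability and
\eqref{est} hold for $p$. Uniqueness was noted after Lemma \ref{l2}.

Step 3: Lower-order terms. For $T\le1$,
\[
\|\nu u\|_p+T^{1/2}\|b^iD_iu+cu\|_p
\le NKT^{1/2}\big(\|Du\|_p+T^{-1/2}\|u\|_p\big).
\]
By the contraction principle, there is $T_1=T_1(d,\delta,p,K,R_0)>0$ such that
the theorem holds on every time interval of length at most $T_1$, with zero
value at its left endpoint.

Step 4: Arbitrary $T$. Uniqueness follows by applying Step 3 on consecutive
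intervals. For existence, extend the free terms by zero beyond $T$, and suppose
that $u$ is a solution on $(0,t_1)$ with $t_1\ge T_1$. Take a Lipschitz function
$\zeta(t)$ with $\zeta=1$ for $t\le t_1-T_1/2$ and $\zeta=0$ for $t\ge t_1$. On
$(t_1-T_1/2,t_1+T_1/2)$, solve the equation with zero initial value and free
terms $(1-\zeta)f$, $(1-\zeta)f^0-\zeta'u$, and $(1-\zeta)g$. Adding $\zeta u$
gives a solution on $(0,t_1+T_1/2)$, with the required estimate. Finitely many
such steps reach $T$.
\end{proof}

\section{Proof of Theorem \ref{fail}}\label{s5}

We start with a two-phase equation on the line.

\begin{lemma}\label{two}
Let $\cD=\bR$. Let $(a,\sigma)$ satisfy \eqref{par} and be equal to constants
$(a_\pm,\sigma_\pm)$ for $\pm x>0$, with $J=|\sigma_+/a_+-\sigma_-/a_-|>0$.
There are $N_0=N_0(\delta)$ and a nonrandom
$f\in C_0^\infty((0,1/2)\times\bR)$ such that the solution $U\in\cH^1_2(1)$ of
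\[
dU=D(aDU+f)\,dt+\sigma^kDU\,dw^k_t
\]
satisfies $\|DU\|_p=\infty$ for every $p\ge\max\{2,N_0/J\}$.
\end{lemma}

\begin{proof}
Step 1: A deterministic equation. Let $\mathbf e\in\ell_2$ be the unit vector
$(\sigma_+/a_+-\sigma_-/a_-)/J$. For $t<1$, put
\[
h(t)=\frac{\mathbf e}{\sqrt{1-t}},\qquad
M_t=\exp\Big(\int_0^th^k\,dw^k_s-\frac12\int_0^t|h|^2\,ds\Big),
\]
and let $z(t)=E[U(t)M_t]$. By It\^o's product rule, $z$ is a weak solution of
\[
z_t=D(aDz+f)+(h\cdot\sigma)Dz,\qquad z(0)=0,
\]
and $z\in L_2((0,t_1);W^1_2(\bR))$ for every $t_1<1$. For $p\ge2$,
\[
\|M_t\|_{L_{p/(p-1)}(\Omega)}^p=(1-t)^{-p/(2p-2)}\le(1-t)^{-1}.
\]
By H\"older's inequality, therefore,
\begin{equation}\label{cm}
E\|DU(t)\|_{L_p}^p\ge(1-t)\|Dz(t)\|_{L_p}^p .
\end{equation}
Write $z(t,x)=\tilde z(s,y)$ and $f(t,x)=\tilde f(s,y)$, where $s=-\log(1-t)$
and $y=x/\sqrt{1-t}$. Then
\begin{equation}\label{sim}
\tilde z_s=(a\tilde z_y)_y+(\mathbf e\cdot\sigma-y/2)\tilde z_y
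+e^{-s/2}\tilde f_y=m^{-1}(ma\tilde z_y)_y+e^{-s/2}\tilde f_y .
\end{equation}
Here $m$ is the continuous probability density determined by
\[
m'/m=B-Y/2,\qquad B=\mathbf e\cdot\sigma/a,\qquad Y=y/a .
\]
On each half line, $m$ is a multiple of a Gaussian density, with parameters
controlled by $\delta$.

Step 2: The spectral gap. Integrating $(\Psi^2ym)'$ over $\bR$ shows that
$\int y^2\Psi^2m\le N\int(\Psi^2+\Psi'^2)m$. Hence $W^1_2(m\,dy)$ embeds
compactly in $L_2(m\,dy)$. Let $\lambda>0$ be the first nonzero eigenvalue of
the form $\int a\Psi'^2m\,dy$, and let $\Psi$ be a corresponding eigenfunction.
We estimate $\lambda$ by testing with the Lipschitz function $Y$. Variances and
covariances are taken with respect to $m\,dy$, and $\bar Y$ is the mean of $Y$.
Since $aY'=1$,
\[
\int aY'^2m\,dy=\int Y'm\,dy=-\int(Y-\bar Y)m'\,dy
=\tfrac12\operatorname{Var}Y-\operatorname{Cov}(B,Y).
\]
By the choice of $\mathbf e$, the function $B$ equals $J1_{y>0}$ plus a
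constant. With $\pi_\pm=\int_{\pm y>0}m\,dy$,
\[
\operatorname{Cov}(B,Y)=J\Big(\pi_-\int_0^\infty Ym\,dy
+\pi_+\int_{-\infty}^0|Y|m\,dy\Big)\ge J/N(\delta).
\]
Also $\operatorname{Var}Y\le N(\delta)$. The Rayleigh principle gives
\begin{equation}\label{gap}
\lambda\le\tfrac12-c_1J,\qquad c_1=c_1(\delta)>0 .
\end{equation}

Step 3: Blow-up. Let $A(s)=\int\tilde z\,\Psi m\,dy$. Because $m$ has Gaussian
decay, $\Psi m$ and $(\Psi m)'$ remain in $L_2(\bR)$ after multiplication by
any polynomial. So $\Psi m$ is an admissible test function in \eqref{sim}, and
\[
A'=-\lambda A-e^{-s/2}\int\tilde f\,(\Psi m)'\,dy,\qquad A(0)=0 .
\]
Since $(\Psi m)'\not\equiv0$, we can choose $f$ so that $A(\log2)\ne0$. In the
rest of the proof, $C$ denotes positive constants independent of $t$. For
$t\ge1/2$ we have $|A(s)|=C(1-t)^\lambda$. On the other hand,
$\Psi'm\in L_{p/(p-1)}(\bR)$, and so
\[
\lambda|A(s)|=\Big|\int a\tilde z_y\Psi'm\,dy\Big|
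\le C\|\tilde z_y(s)\|_{L_p}=C(1-t)^{\frac12-\frac1{2p}}\|Dz(t)\|_{L_p}.
\]
Combining this with \eqref{cm} and \eqref{gap}, we get, for almost every
$t\in(1/2,1)$,
\[
E\|DU(t)\|_{L_p}^p\ge C^{-1}(1-t)^{3/2-c_1Jp}.
\]
The right-hand side is not integrable if $c_1Jp\ge5/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fail}]
Take $N_0$ from Lemma \ref{two}, and suppose that a solution exists for every
nonrandom $f\in L_p$. It is unique, so the closed graph theorem gives
\begin{equation}\label{cg}
\|Du\|_p\le C\|f\|_p
\end{equation}
for all such $f$. After a rigid motion, $x_0=0$ and $n=e_1$. For $r^2\le T$,
the function $r^{-1}u(r^2t,rx)$ solves \eqref{prin} on $(0,1)\times r^{-1}\cD$,
with coefficients $a(rx)$ and $\sigma(rx)$ and with the Wiener processes
$r^{-1}w^k_{r^2t}$. The rescaled problem satisfies \eqref{cg} with the same
$C$. As $r\to0$, its coefficients converge boundedly and in $L_{1,\rm loc}$ to
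the pair $(a_\infty,\sigma_\infty)$ that equals $(a_\pm,\sigma_\pm)$ for
$\pm x_1>0$.

Let $f(t,x_1)$ and $U(t,x_1)$ be given by Lemma \ref{two} for the pair
$(a_\infty^{11},\sigma_\infty^1)$ and the rescaled Wiener processes. The law of
$U$ does not depend on $r$. Take $\chi\in C_0^\infty(\bR^d)$ with $\chi=1$ on
$(-1,1)^d$, and set $\chi_\varepsilon(x)=\chi(\varepsilon x)$. For fixed
$\varepsilon\in(0,1)$ and small $r$, the support of $\chi_\varepsilon$ lies in
$r^{-1}\cD$. Let $u^r$ be the solution of the rescaled problem with free term
$\chi_\varepsilon fe_1$. Below, $C$ does not depend on $r$, $\varepsilon$, or
$k$. By \eqref{cg},
\begin{equation}\label{up}
\|Du^r\|_p^p\le C\varepsilon^{1-d}.
\end{equation}

Since $U$ and $a_\infty$ do not depend on $x'$,
\begin{align*}
D_i\big(a_\infty^{ij}D_j(\chi_\varepsilon U)\big)
={}&D_1(\chi_\varepsilon a_\infty^{11}D_1U)
+\sum_{i\ge2}a_\infty^{i1}D_1U\,D_i\chi_\varepsilon\\
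&+D_i(a_\infty^{ij}UD_j\chi_\varepsilon).
\end{align*}
It follows that $u^r-\chi_\varepsilon U$ solves the rescaled equation with free
terms bounded by a constant times
\[
|D\chi_\varepsilon|\big(|U|+|D_1U|+|f|\big)
+\big(|a(rx)-a_\infty|+|\sigma(rx)-\sigma_\infty|\big)|D(\chi_\varepsilon U)| .
\]
The squared $\bL_2(1)$ norm of the first term is at most $C\varepsilon^{3-d}$.
The norm of the second term tends to zero as $r\to0$, by dominated convergence.
Lemma \ref{l2} then gives
\begin{equation}\label{close}
\limsup_{r\to0}\|D_1u^r-\chi_\varepsilon D_1U\|_2^2\le C\varepsilon^{3-d}.
\end{equation}
For $k>0$ and real $\xi_1,\xi_2$, we have
$\min\{|\xi_1|,k\}^p\le2^p(|\xi_2|^p+k^{p-2}|\xi_1-\xi_2|^2)$. Apply this with
$\xi_1=\chi_\varepsilon D_1U$ and $\xi_2=D_1u^r$, and integrate over
$\Omega\times(0,1)\times(-1/\varepsilon,1/\varepsilon)^d$. By \eqref{up} and
\eqref{close},
\[
E\int_0^1\!\int_{|x_1|<1/\varepsilon}\min\{|D_1U|,k\}^p\,dx_1\,dt
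\le C+Ck^{p-2}\varepsilon^2 .
\]
Letting $\varepsilon\to0$ and then $k\to\infty$, we find that $D_1U\in\bL_p(1)$.
This contradicts Lemma \ref{two}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iff}]
In both cases necessity follows from Theorem \ref{fail}. For sufficiency, we
check Assumption \ref{ass} for every $\gamma>0$ and apply Theorem \ref{main}.

(i) On a small ball that misses $\Gamma$, use the value of $(a,\sigma)$ at its
center. If the ball meets $\Gamma$ at a point $x$, use the pair that equals the
two one-sided limits at $x$ on the two sides of the tangent plane. By
\eqref{trans}, this pair is layered in the normal direction, with
$\alpha\equiv1$ and $\beta=a_\pm^{ij}n_in_j$. Since $\Gamma$ is compact and
$C^1$, the mean error tends to zero uniformly with the radius.

(ii) Take right-continuous representatives. The function $\sigma^1/a^{11}$ is
continuous and of bounded variation, hence uniformly continuous. Given a ball
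with center $x_0$, let $\varsigma$ be the value of this function at $x_0$. For
$x_1$ in the projection of the ball, replace $\sigma^1$ by $\varsigma a^{11}$
and keep the other coefficients. For the remaining $x_1$, use the value of
$(a,\sigma)$ at $x_0$. If the radius is small, this pair is layered, with
$\delta/2$ in place of $\delta$, and it is uniformly close to $(a,\sigma)$ on
the ball.
\end{proof}

\end{document}
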